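\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\mathbf s}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ev}{\textnormal{ev}}
\newcommand{\hol}{\textnormal{hol}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\vir}{\textnormal{vir}}
\newcommand{\Mbar}{\overline{\mathfrak M}{}^{\,V}_{g,k;\bs}(X,A)}

\begin{document}

\title{On the Rim Tori Vanishing Theorem for\\ Relative Gromov-Witten Invariants}
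\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Tehrani-Zinger's vanishing theorem for Gromov-Witten invariants relative to a divisor fibered over a torus. The integral of a curvature form over a relative map is shown to be a real lift of the weighted sum of its contact points. The evaluation morphism can therefore be homotoped into a submanifold whose codimension is the rank of the rim tori module.
\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
\label{intro_sec}

Relative Gromov-Witten invariants \cite{IP,Li,LR} count pseudo-holomorphic curves that meet a symplectic divisor with prescribed multiplicities. Ionel and Parker~\cite{IP} proposed a refinement of these counts by means of \textsf{rim tori}, the circle bundles over loops in the divisor. Tehrani and Zinger~\cite{FZ} constructed this refinement using abelian covers and deduced from it that many of the ordinary relative invariants are zero. In this paper, we obtain their vanishing theorem directly from Stokes' Theorem and the homotopy lifting property.

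\subsection{Relative GW-invariants}
\label{RelGW_subs}

Throughout, $(X,\omega)$ is a compact symplectic manifold, $V\subset X$ is a compact symplectic submanifold of real codimension~2, and $\T^m=\R^m/\Z^m$. Fix $g,k\in\Z^{\ge0}$, $A\in H_2(X;\Z)$, and a tuple $\bs=(s_1,\ldots,s_\ell)$ of $\ell\ge1$ positive integers adding up to $A\cdot V$. We write $\Mbar$ for the compactified moduli space of genus~$g$ degree~$A$ relative stable maps with $k$ absolute marked points and $\ell$ relative marked points of contact orders~$\bs$. Evaluation at the latter points is a continuous map
$$\ev_X^V=(\ev_1^V,\ldots,\ev_\ell^V)\colon\Mbar\lra V^\ell.$$
As in~\cite{FZ}, let
$$H_X^V=\big\{B\cap V\colon B\in H_3(X;\Z)\big\}\subset H_1(V;\Z),\qquad H_1(V;\Z)_X=H_1(V;\Z)\big/H_X^V.$$

\begin{thm}\label{main_thm}
Suppose $V$ is the total space of a fiber bundle $q\colon V\lra\T^m$ whose fiber~$F$ is connected and satisfies $H_1(F;\Q)=0$. If $\alpha\in H^r(V^\ell;\Q)$ and
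$$r>\ell\dim_{\R}V-\rk_{\Z}H_1(V;\Z)_X,$$
then $\ev_X^{V*}\alpha=0$. In particular,
\begin{equation}\label{main_e}
\ev_X^{V*}\alpha\cap\big[\Mbar\big]^{\vir}=0.
\end{equation}
\end{thm}

The conclusion~\eqref{main_e} is \cite[Theorem~1.1]{FZ}. Since the pullback itself vanishes, the way in which the virtual class is constructed plays no role. Theorem~\ref{main_thm} follows in a few lines from the next statement, which is a topological analogue of Abel's Theorem and holds for every divisor~$V$.

\begin{thm}\label{Abel_thm}
If $\phi\colon V\lra\R/\Z$ is a continuous map such that $\phi_*\colon H_1(V;\Z)\lra\Z$ vanishes on~$H_X^V$, then the map
\begin{equation}\label{Abel_e}
\sum_{i=1}^{\ell}s_i\,\phi\circ\ev_i^V\colon\Mbar\lra\R/\Z
\end{equation}
lifts to a continuous map to~$\R$ and so is null-homotopic.
\end{thm}

We prove this by writing down a lift. A multiple of~$\phi$ is homotopic to the holonomy of a line bundle around the meridians of~$V$. The sum of the holonomies around the boundary circles of a surface equals the integral of the curvature modulo~$\Z$, and this integral is a real number.

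\subsection{Comparison with earlier work}
\label{comp_subs}

The proof of~\eqref{main_e} in~\cite{FZ} computes the rim tori module (Section~3), introduces a family of abelian covers of~$V^\ell$ (Section~5.1), and lifts $\ev_X^V$ to one of them on maps with smooth domains by splicing pseudocycles (Section~2.1 and Lemma~6.3). The lift is extended to the compactified moduli space by an appeal to gluing (Remark~6.7). Finally, a Euclidean factor is split off this cover by comparing it with a cover of a torus (Section~6.3). We use neither these covers nor gluing, and a single formula applies to all strata of the moduli space. We do not address the refined counts themselves, which are the subject of the other results of~\cite{FZ}.

Theorem~\ref{Abel_thm} is the torsion-free part of the lifting statement of \cite[Section~5]{IP} and \cite[Lemma~6.3]{FZ}; our contribution is its proof. The idea of viewing a relative map as a bordered surface in $X$ cut open along~$V$ comes from \cite[Section~5]{IP}. The exact sequence~\eqref{tube_e} underlies \cite[Lemma~5.2]{IP} and \cite[Lemma~3.1]{FZ}. The fiber of the map~\eqref{h_e} serves the same purpose as the splitting in \cite[Section~6.3]{FZ}. There are also precedents in algebraic geometry. Blomme and Carocci~\cite{BC} show that the weighted sum of the contact points in the Albanese variety is constant for maps to $\PP^1$-bundles. Periods of a two-form on the complement of a divisor are related to sums of points on the divisor in Looijenga's work on anticanonical pairs~\cite{Lo}.

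\subsection{Outline of the paper}
\label{outline_subs}

The line bundle is constructed in Section~\ref{cut_sec}. In Section~\ref{maps_subs}, we recall what the points of the moduli space are and when they converge; nothing else from GW-theory is needed. Theorems~\ref{Abel_thm} and~\ref{main_thm} are proved in Sections~\ref{lift_subs} and~\ref{proof_subs}, respectively.

\section{Cutting along the divisor}
\label{cut_sec}

Fix a Hermitian metric on the normal bundle $\cN$ of~$V$ and identify a neighborhood of its zero section with a tubular neighborhood of $V$ in~$X$. Let $S\subset\cN$ be the unit circle bundle. We orient each of its fibers~$S_x$ \emph{clockwise}. The \textsf{real blowup} of $X$ along~$V$ is the compact manifold
$$\ov X=(X-V)\sqcup S$$
with boundary~$S$ and collar $[0,\epsilon)\times S$, where $(\rho,v)$ is identified with $\rho v\in X-V$ if $\rho>0$. It is homotopy equivalent to $X-V$. We denote the blowdown map by $b\colon\ov X\lra X$.

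Suppose $L\lra\ov X$ is a Hermitian line bundle with a unitary connection. Let $\Omega$ be its curvature form, normalized to represent~$c_1(L)$, and write its holonomy around a loop~$\gamma$ as $\exp(2\pi\mathfrak i\,\hol(\gamma))$ with $\hol(\gamma)\in\R/\Z$. For a smooth map $f\colon\Sigma\lra\ov X$ from a compact oriented surface, the standard relation between curvature and holonomy reads
\begin{equation}\label{hol_e}
\int_{\Sigma}f^*\Omega\equiv\sum_{C\subset\partial\Sigma}\hol(f|_C)\mod\Z,
\end{equation}
where the sum is over the boundary circles. We define a smooth map
$$\phi_L\colon V\lra\R/\Z,\qquad\phi_L(x)=\hol(S_x).$$

\begin{lmm}\label{bundle_lmm}
If $\phi$ is as in Theorem~\ref{Abel_thm}, then $\phi_L$ is homotopic to $a\phi$ for some $L$ as above and some $a\in\Z^+$.
\end{lmm}

\begin{proof}
By the Thom isomorphism $H_3(X,X-V;\Z)\approx H_1(V;\Z)$, the homology sequence of the pair $(X,X-V)$ gives an exact sequence
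\begin{equation}\label{tube_e}
H_3(X;\Z)\stackrel{\cap V}{\lra}H_1(V;\Z)\stackrel{\tau}{\lra}H_2(\ov X;\Z),
\end{equation}
where $\tau$ sends a loop $\gamma$ to the torus swept out by the circles $S_{\gamma(t)}$. Thus $\phi_*$ descends to the image of~$\tau$ and extends from there to a homomorphism $H_2(\ov X;\Z)\lra\Q$. A positive multiple of this homomorphism is $\Z$-valued and so is given by pairing with the first Chern class of a line bundle~$L$:
$$\big\langle c_1(L),\tau(\gamma)\big\rangle=a\,\phi_*(\gamma)\qquad\forall~\gamma\in H_1(V;\Z).$$
Choose a metric and a unitary connection on~$L$, and let $\gamma$ be a smooth loop in~$V$. By~\eqref{hol_e}, the difference $\phi_L(\gamma(t))-\phi_L(\gamma(0))$ is the integral of~$\Omega$ over the cylinder swept out up to time~$t$, modulo~$\Z$. The degree of $\phi_L\circ\gamma$ is therefore $\langle c_1(L),\tau(\gamma)\rangle$. Hence $\phi_L$ and $a\phi$ induce the same homomorphism on~$H_1$ and are homotopic.
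\end{proof}

\section{Curvature integrals over relative maps}
\label{int_sec}

We now associate a bordered surface in~$\ov X$ to each relative map and integrate~$\Omega$ over it. The main point is that the result is a continuous function on the entire moduli space.

\subsection{Notation and conventions}
\label{maps_subs}

The following description of $\Mbar$ is standard; see \cite[Sections~6,7]{IP}, \cite[Section~3.2]{LR}, and the review in \cite[Section~2]{FZ2}. For $N\ge0$, let $X_N^V$ be the chain formed by $X$ and $N$ copies of $\PP(\cN\oplus\C)$. The infinity section of the first copy is attached to $V\subset X$, and that of each later copy is attached to the zero section of the preceding one. Let $p\colon X_N^V\lra X$ be the natural projection and $D\subset X_N^V$ be the union of the $N+1$ copies of~$V$. The complement of~$D$ consists of \textsf{level}~0, which is $X-V$, and \textsf{levels} $1,\ldots,N$, which are copies of $\cN-V$.

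A point of $\Mbar$ is represented by a map $u\colon\Sigma\lra X_N^V$ from a nodal curve, smooth on each irreducible component. The representative is unique up to isomorphisms of the domain and the action of $(\C^*)^N$ rescaling the positive levels. We denote the relative marked points by $z_1,\ldots,z_\ell$ and set $x_i=p(u(z_i))=\ev_i^V([u])$.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{contact_it} \textsf{Contacts.} The set $u^{-1}(D)$ consists of $z_1,\ldots,z_\ell$ and some of the nodes. On each branch at such a point, the $\cN$-component of~$u$ has a zero or a pole of some order $s\ge1$. This means that in a local trivialization it, or respectively its reciprocal, is a smooth function of the form
\begin{equation}\label{normal_e}
\xi(w)=cw^s+O(|w|^{s+1}),\qquad c\in\C^*,
\end{equation}
in a complex coordinate~$w$; see \cite[Lemma~3.4]{IP}. At~$z_i$, there is a zero of order~$s_i$. At a node in $u^{-1}(D)$, there is a zero on one branch and a pole of the same order on the other.

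\item\label{conv_it} \textsf{Convergence.} The topology is that of sequential Gromov convergence, which entails the following. Suppose $[u_n]\to[u]$, and let $Z\subset\Sigma$ be the set of nodes and relative marked points. Choose disjoint closed neighborhoods $\Sigma_z$ of the points $z\in Z$, each a disk or two disks joined at a node, and open sets $B_z\subset X$ containing $p(u(\Sigma_z))$. Let $K$ be the closure of the complement of the~$\Sigma_z$. After passing to a subsequence, the domain of~$u_n$ can be written as the union of~$K$ and possibly nodal surfaces~$\Sigma_{n,z}$ attached along~$\partial\Sigma_z$, so that
\begin{itemize}[leftmargin=*]
\item $p(u_n(\Sigma_{n,z}))\subset B_z$, and the $i$-th relative marked point lies in $\Sigma_{n,z_i}$;
\item on the part of $K$ sent by $u$ to level~0, $u_n\to u$ in~$C^1$;
\item on the part of $K$ sent by $u$ to level $j\ge1$, $u_n=t_{n,j}v_n$ with $t_{n,j}\in\C^*$ and $v_n\to u$ in~$C^1$ as maps to $\cN-V$. Here either every $u_n$ sends this part to a positive level, or every $u_n$ sends it to the tubular neighborhood of $V$ in~$X$ and $t_{n,j}\to0$.
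\end{itemize}
\end{enumerate}

\subsection{The real lift}
\label{lift_subs}

Given $u$ as above, let $\ov\Sigma$ be the compact oriented surface obtained from the normalization of~$\Sigma$ by replacing each point sent to~$D$ with the circle $\rho=0$ of the polar coordinates $w=\rho e^{\mathfrak i\theta}$. Off these circles, we define
$$\ov u\colon\ov\Sigma\lra\ov X$$
to be $u$ on level~0 and $u/|u|\in S$ on the positive levels. By~\eqref{normal_e}, $\rho^{-s}\xi$ is a smooth function of $(\rho,\theta)$ which equals $ce^{\mathfrak is\theta}$ at $\rho=0$. Thus $\ov u$ extends smoothly over the boundary, and $b\circ\ov u=p\circ u$.

The boundary orientation of the circle $\rho=0$ is clockwise. This circle therefore covers a fiber of~$S$ with degree~$s$ at a zero of order~$s$ and with degree~$-s$ at a pole of order~$s$. The two circles arising from a node cover the same fiber with opposite degrees. For the purposes of computing holonomies and integrating 1-forms, we thus have
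\begin{equation}\label{bdry_e}
\ov u\big(\partial\ov\Sigma\big)=s_1S_{x_1}+\ldots+s_\ell S_{x_\ell}.
\end{equation}

\begin{prp}\label{lift_prp}
For every $L$ as in Section~\ref{cut_sec}, the formula $\cI(u)=\int_{\ov\Sigma}\ov u^*\Omega$ defines a continuous function $\cI\colon\Mbar\lra\R$ such that
\begin{equation}\label{lift_e}
\cI(u)\equiv\sum_{i=1}^{\ell}s_i\,\phi_L(x_i)\mod\Z.
\end{equation}
\end{prp}

\begin{proof}
The congruence is immediate from \eqref{hol_e} and~\eqref{bdry_e}. Under the action of the connected group $(\C^*)^N$, the number $\cI(u)$ varies continuously and is constant modulo~$\Z$. It therefore depends only on~$[u]$.

Suppose $[u_n]\to[u]$; it suffices to show that $\cI(u_n)\to\cI(u)$ along a subsequence. In~\ref{conv_it}, take each $\Sigma_z$ so small that $B_z$ can be chosen to be either a ball disjoint from~$V$ or a normal disk bundle over a ball in~$V$. Then $b^{-1}(B_z)$ is homotopy equivalent to a point or a circle, and so $\Omega=\textnormal{d}\mu_z$ on $b^{-1}(B_z)$ for some 1-form~$\mu_z$. We apply Stokes' Theorem to each piece~$\Sigma_{n,z}$, blown up as above. The two circles arising from a node lie in the same piece and cancel as in~\eqref{bdry_e}. This gives
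\begin{equation}\label{Stokes_e}
\cI(u_n)=\int_K\ov u_n^*\Omega+\sum_{z\in Z}\int_{\partial\Sigma_z}\ov u_n^*\mu_z
+\sum_{i=1}^{\ell}s_i\int_{S_{x_{n,i}}}\mu_{z_i},
\end{equation}
where $x_{n,i}=\ev_i^V([u_n])$. The same identity holds with $u$ and $x_i$ in place of $u_n$ and~$x_{n,i}$.

After passing to a subsequence, the phases $t_{n,j}/|t_{n,j}|$ converge. By rotating the levels of~$u$, we can assume that their limits are~1. On the part of~$K$ at level $j\ge1$, the map $\ov u_n$ is given in the collar by
$$\bigg(0,\frac{t_{n,j}v_n}{|t_{n,j}v_n|}\bigg)\qquad\hbox{or}\qquad
\bigg(|t_{n,j}v_n|,\frac{t_{n,j}v_n}{|t_{n,j}v_n|}\bigg)\quad\hbox{with}~~t_{n,j}\to0.$$
Thus $\ov u_n\to\ov u$ in~$C^1$ on all of~$K$, which contains the circles~$\partial\Sigma_z$. Since $x_{n,i}\to x_i$ as well, each term in~\eqref{Stokes_e} converges to the corresponding term for~$u$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{Abel_thm}}}]
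Denote the map~\eqref{Abel_e} by~$G$, and let $L$ and~$a$ be as in Lemma~\ref{bundle_lmm}. By Proposition~\ref{lift_prp}, $aG$ is homotopic to a map that lifts to~$\R$, and so $aG$ has a continuous lift~$\widetilde G$. The map $G-\widetilde G/a$ to $\R/\Z$ takes at most $a$ values and thus lifts to~$\R$. Therefore, so does~$G$.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{proof_subs}

Let $r_0=\rk_{\Z}H_1(V;\Z)_X$ and $d=\ell\dim_{\R}V$. Abelianizing the homotopy sequence of~$q$ gives an exact sequence
$$H_1(F;\Z)\lra H_1(V;\Z)\stackrel{q_*}{\lra}H_1(\T^m;\Z)\lra0.$$
Since $H_1(F;\Q)=0$, the group $H_1(\T^m;\Z)/q_*H_X^V$ has rank~$r_0$. Dividing it by its torsion, we obtain a surjective homomorphism of tori $\lambda\colon\T^m\lra\T^{r_0}$ such that $(\lambda\circ q)_*$ vanishes on~$H_X^V$. Define
\begin{equation}\label{h_e}
h\colon V^\ell\lra\T^{r_0},\qquad h(x_1,\ldots,x_\ell)=\sum_{i=1}^{\ell}s_i\,\lambda\big(q(x_i)\big).
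\end{equation}
This is the composition of the fiber bundle $q^\ell\colon V^\ell\lra\T^{m\ell}$ with a homomorphism of tori, which is surjective because $s_1\ne0$. Thus $h$ is a fiber bundle.

By Theorem~\ref{Abel_thm} applied to each coordinate of $\lambda\circ q$, the map $h\circ\ev_X^V$ is homotopic to the constant map~0. By the homotopy lifting property of~$h$, the map $\ev_X^V$ is then homotopic to a map into the fiber $Y=h^{-1}(0)$. It remains to note that $H^r(Y;\Q)=0$ for $r>d-r_0$. If $q$ is smooth, this holds because $Y$ is a manifold of dimension $d-r_0$. If $q$ is only a topological bundle, $Y$ is compact and $Y\times\R^{r_0}$ is homeomorphic to an open subset of the $d$-manifold~$V^\ell$, so that
$$H^r(Y;\Q)\approx H_c^{r+r_0}\big(Y\times\R^{r_0};\Q\big)=0.$$
Hence $\ev_X^{V*}\alpha=0$.\qed

\begin{rmk}\label{ext_rmk}
The argument applies to cohomology with any coefficients. It also applies without the assumption $H_1(F;\Q)=0$, provided $r_0$ is taken to be the rank of $H_1(\T^m;\Z)/q_*H_X^V$.
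\end{rmk}

\begin{eg}\label{ell_eg}
Let $X$ be a rational elliptic surface and $V\approx\T^2$ be a smooth fiber. Since $H_3(X;\Z)=0$, we have $r_0=2$ and can take $q$ and $\lambda$ to be the identity. The evaluation morphism can then be homotoped into the subgroup
$$Y=\big\{(x_1,\ldots,x_\ell)\in(\T^2)^\ell\colon s_1x_1+\ldots+s_\ell x_\ell=0\big\}.$$
If $A$ is the class of a section, $g=k=0$, and $\bs=(1)$, the moduli space is a single regular point. The insertion $\alpha=1$ of degree $d-r_0=0$ then gives a nonzero invariant, and so the inequality in Theorem~\ref{main_thm} cannot be weakened.
\end{eg}

\end{document}
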